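\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{TheoA}{Theorem}
\renewcommand{\theTheoA}{\Alph{TheoA}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\title[A sharp threshold for total positivity]{Brenke polynomials, total positivity and the Riemann Hypothesis: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\xi(1/2+\sqrt z)/\xi(1/2)=\sum_n b_nz^n$ and $D_{r,k}=\det(b_{k+i-j})_{i,j=1}^r$. The Riemann Hypothesis is equivalent to the positivity of all these determinants, and to a rule of signs for the Brenke polynomials associated to this power series. We prove unconditionally that $D_{r,k}>0$ when $k$ is large and $r\le k\log k-6k\log\log k$. In particular, the criterion holds for a set of pairs $(r,k)$ of density one. We also prove that positivity for $r\le(1+\epsilon)k\log k$, with any fixed $\epsilon>0$, would force the real parts of the nontrivial zeros of $\zeta$ to tend to $1/2$, and so would imply the Lindel\"of Hypothesis. Both results hold for a general class of entire functions, in which the threshold $k\log k$ is optimal.
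\end{abstract}

\maketitle

\section{Introduction and results}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and set
$$
\varsigma(z)=\frac{\xi(1/2+\sqrt z)}{\xi(1/2)}=\sum_{n=0}^\infty b_nz^n,\qquad b_n=0\ \mbox{ for } n<0.
$$
The Riemann Hypothesis (RH) says that the zeros of $\varsigma$ are real. A power series $A(z)=\sum_ja_jz^j$ generates a sequence of Brenke polynomials associated to $\varsigma$ through
\begin{equation}\label{bre}
A(z)\varsigma(xz)=\sum_{n=0}^\infty p_n(x)z^n,\qquad p_n(x)=x^n\sum_{j=0}^n b_{n-j}\,a_jx^{-j}.
\end{equation}
Dur\'an \cite{Du} showed that RH holds exactly when these polynomials are real-rooted for every $A$ in the Laguerre-P\'olya class. The choice $A(z)=e^z$ is the classical criterion of Jensen and P\'olya.

Two questions arise for any criterion of this kind. How much of it can be proved unconditionally? And at what point does it begin to say something about the zeros of $\zeta$? For the shifted Jensen polynomials, Griffin, Ono, Rolen and Zagier \cite{GORZ} obtained real-rootedness for each degree and all large shifts; see \cite{GORTTW,KL,Ho,On} for later work. The second question is raised in \cite{GORTTW} and is the subject of Farmer's critique \cite{Fa}.

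We answer both questions for the other criterion contained in (\ref{bre}). That formula produces the values of the Brenke polynomials from the Toeplitz matrix $(b_{n-j})_{n,j}$. The consecutive minors of this matrix are
\begin{equation}\label{min}
D_{r,k}=\det(b_{k+i-j})_{i,j=1}^r,\qquad r\ge1,\ k\ge 0.
\end{equation}

\begin{TheoA}\label{aesw}
RH is true if and only if $D_{r,k}>0$ for all $r\ge1$ and $k\ge0$.
\end{TheoA}

This follows from the theorem of Aissen, Edrei, Schoenberg and Whitney \cite{AESW} and the usual test for total positivity of triangular matrices \cite[\S2]{An}; see also \cite{Kat,Nu}.

The case $r=2$ is the log-concavity of $(b_n)_n$, and is a consequence of the Tur\'an inequalities \cite{Gr,CNV}. Schoenberg's sector theorem \cite{Sc} and the numerical verification of RH in \cite{PT} give $D_{r,k}\ge0$ for $r\le 9\cdot10^{12}$. The counterpart of the theorem in \cite{GORZ} is due to Katkova \cite{Kat}.

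\begin{TheoA}
For each $r$, we have $D_{r,k}\ge0$ for all sufficiently large $k$.
\end{TheoA}

The widest range with unbounded $r$ that we know of is $k\ge10^{18}r^3$, in a preprint of Micha\l owski \cite{Mi}. All these results cover a set of pairs $(r,k)$ of density zero.

Our results use only two facts about the zeros, which we record in a definition.

\begin{Def}
An entire function $F(z)=\sum_nb_nz^n$ is of \emph{Riemann type} if
$$
F(z)=\prod_{j=1}^\infty\Big(1+\frac z{\alpha_j^2}\Big),\qquad \alpha_j=\gamma_j+i\eta_j,\qquad 0<\gamma_1\le\gamma_2\le\cdots,
$$
where the multiset $\{\alpha_j\}$ is invariant under conjugation, $|\eta_j|\le H$ for some $H\ge1$, and
\begin{equation}\label{rvm}
N(t):=\#\{j:\gamma_j\le t\}=c_1t\log t+c_2t+O(\log t),\qquad c_1>0 .
\end{equation}
The minors $D_{r,k}$ of $F$ are defined by (\ref{min}).
\end{Def}

By the Riemann-von Mangoldt formula, $\varsigma$ is of Riemann type. The numbers $\frac12+i\alpha_j$ are then the zeros of $\zeta$ in the upper half-plane.

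The main results are the following two theorems.

\begin{Theo}\label{below}
Let $F$ be of Riemann type. There exists $k_0$ such that
$$
D_{r,k}>0\quad\mbox{whenever}\quad k\ge k_0\ \mbox{ and }\ 1\le r\le k\log k-6k\log\log k .
$$
\end{Theo}

\begin{Theo}\label{above}
Let $F$ be of Riemann type and let $1<\lambda_1<\lambda_2$. Assume that $D_{r,k}>0$ whenever $k$ is large and $\lambda_1k\log k\le r\le\lambda_2k\log k$. Then
$$
\eta_j=O\big((\log\gamma_j)^{-1/3}\big),\qquad j\to\infty .
$$
\end{Theo}

Hence the coefficient $1$ of $k\log k$ in Theorem \ref{below} is best possible in this class. For instance, $\xi(3/2+\sqrt z)\xi(-1/2+\sqrt z)/\xi(3/2)^2$ is of Riemann type and has $|\eta_j|\ge1/2$ for all $j$. It therefore has infinitely many nonpositive minors in every band $\lambda_1k\log k\le r\le\lambda_2k\log k$. For $\varsigma$ itself we get:

\begin{Cor}\label{zeta}
Let $D_{r,k}$ be the minors of $\varsigma$.
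\begin{enumerate}
\item $D_{r,k}>0$ for all but $O(X^2/\log X)$ of the pairs with $1\le r,k\le X$.
\item Assume that for some $\epsilon>0$ we have $D_{r,k}>0$ whenever $k$ is large and $r\le(1+\epsilon)k\log k$. Then for every $\sigma>1/2$ the function $\zeta$ has only finitely many zeros with $\re s\ge\sigma$, and the Lindel\"of Hypothesis is true.
\end{enumerate}
\end{Cor}

These results can be read as a rule of signs for Brenke polynomials. When counting the sign changes of a sequence, we give its zero terms the signs that make the count largest. Let $\kappa(m)$ be the least $k\ge0$ with the following property: for every real polynomial $A\not\equiv0$ of degree at most $m$ and every $x>0$, the sequence $p_k(x),p_{k+1}(x),\dots$ in (\ref{bre}) has at most $m$ sign changes.

\begin{Cor}\label{signs}
RH is equivalent to $\kappa(m)=0$ for all $m$. Unconditionally,
$$
\limsup_{m\to\infty}\frac{\kappa(m)\log m}{m}\le1 .
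$$
If this inequality is strict, then the Lindel\"of Hypothesis is true.
\end{Cor}

We do not compute $k_0$, and we obtain no new unconditional information on the zeros of $\zeta$. What we determine is the point at which the criterion starts to carry such information.

The paper is organized as follows. Section \ref{pre} contains some estimates for sums over zeros and the case of fixed $r$.

Sections \ref{pha} and \ref{pos} prove Theorem \ref{below}. A vanishing minor gives a degenerate Pad\'e approximant of $F$, and we show that none exists. The method comes from the Riemann-Hilbert analysis of orthogonal polynomials \cite{FIK,DKMVZ}, with a phase function of the kind introduced by Gonchar and Rakhmanov \cite{GR}. The difficulty is uniformity, since the two branch points of the phase function merge both when $r/k\to0$ and when $r/k\to\infty$. We overcome it by showing that the phase function, after multiplication by an explicit factor, has positive imaginary part (Lemma \ref{pick}). This allows us to use a single Airy model in the whole upper half-plane.

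Section \ref{con} proves Theorem \ref{above}. It combines a Wiener-Hopf argument, of the type behind the formula of Geronimo-Case and Borodin-Okounkov \cite{GC,BO}, with a count of sign changes in the spirit of \cite{Sc}. The two corollaries are proved in Section \ref{cor}.

\section{Functions of Riemann type}\label{pre}

Throughout, $F$ is of Riemann type and $\HH$ is the open upper half-plane. Unless we say otherwise, implied constants depend only on $H$ and on the sequence $(\gamma_j)_j$.

\begin{Lem}\label{sums}
For $\tau\ge0$ and $d\ge1$,
\begin{equation}\label{s1}
\sum_j\frac1{(\gamma_j-\tau)^2+d^2}\ll\frac{\log(2+\tau+d)}d .
\end{equation}
For large $\tau$ and $1\le d\le6\tau$,
\begin{equation}\label{s2}
\sum_{|\gamma_j-\tau|\ge d}\frac{\tau^2}{|\gamma_j^2-\tau^2|}=N(\tau)\Big(\log\frac\tau d+O(1)\Big).
\end{equation}
If $z=s^2$, where $\tau=|s|$ is large and $\sigma=\re s\ge2H$, then
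\begin{equation}\label{s3}
\sum_j\frac{|z|}{|z+\alpha_j^2|}=N(\tau)\Big(\log\frac\tau\sigma+O(1)\Big),
\end{equation}
and the same holds with $\gamma_j$ in place of $\alpha_j$.
\end{Lem}

\begin{proof}
By (\ref{rvm}), the interval $[t,t+1]$ contains $O(\log(2+t))$ of the $\gamma_j$. This gives (\ref{s1}). It also shows that the terms of (\ref{s2}) with $|\gamma_j-\tau|\ge\tau/2$ add up to $O(\tau\log\tau)$. Each remaining term is $\tau/(2|\gamma_j-\tau|)+O(1)$. On $[\tau/2,3\tau/2]$ the main term of (\ref{rvm}) has derivative $c_1\log\tau+O(1)$, so (\ref{s2}) follows by partial summation.

For (\ref{s3}) we may take $\im s\ge0$. We have $z+\alpha_j^2=(s-i\alpha_j)(s+i\alpha_j)$, with $|s-i\alpha_j|\ge\sigma/2$ and $|s+i\alpha_j|\gg\tau$. So the $O(\sigma\log\tau)$ terms with $|\gamma_j-\tau|<6\sigma$ contribute $O(\tau\log\tau)$. Since $|s\mp i\alpha_j|$ differs from $|\tau\mp\gamma_j|$ by at most $3\sigma$, each of the other terms is
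$$
\frac{\tau^2}{|\gamma_j^2-\tau^2|}+O\Big(\frac{\tau\sigma}{(\gamma_j-\tau)^2}\Big).
$$
Now apply (\ref{s1}) and (\ref{s2}) with $d=6\sigma$.
\end{proof}

The next lemma is a form of Katkova's theorem. We include a proof because we need strict positivity for every function of Riemann type.

\begin{Lem}\label{fixed}
For each $r$, we have $D_{r,k}>0$ for all sufficiently large $k$.
\end{Lem}

\begin{proof}
For large $k$, choose a large $x>0$ with $xF'(x)/F(x)=k$. Put
$$
\Psi(\vartheta)=e^{-ik\vartheta}\frac{F(xe^{i\vartheta})}{F(x)},\qquad
v=\sum_j\frac{x\alpha_j^2}{(x+\alpha_j^2)^2}\asymp N(\sqrt x).
$$
Taylor's formula gives $\log\Psi(\vartheta)=-v\vartheta^2/2+O(v|\vartheta|^3)$ for $|\vartheta|\le1$. Hence $|\Psi(\vartheta)|\le e^{-v\vartheta^2/4}$ for $|\vartheta|\le\delta$, with a fixed $\delta>0$.

Let $\delta\le|\vartheta|\le\pi$. The quotient $|xe^{i\vartheta}+\alpha_j^2|/|x+\alpha_j^2|$ is at most $(x+|\alpha_j|^2)/|x+\alpha_j^2|=1+O(\gamma_j^{-2})$. When $\sqrt x\le\gamma_j\le2\sqrt x$, it is bounded by a constant less than $1$. So $\Psi(\vartheta)$ is exponentially small in $v$.

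Heine's formula reads
$$
D_{r,k}=\frac{(F(x)x^{-k})^r}{r!\,(2\pi)^r}\int_{[-\pi,\pi]^r}\prod_{l<m}|e^{i\vartheta_l}-e^{i\vartheta_m}|^2\prod_l\Psi(\vartheta_l)\,d\vartheta_l .
$$
Substitute $\vartheta_l=u_l/\sqrt v$. By dominated convergence, $v^{r^2/2}$ times the integral tends to $\int_{\RR^r}\prod_{l<m}(u_l-u_m)^2\prod_le^{-u_l^2/2}du_l>0$.
\end{proof}

\section{A phase function}\label{pha}

In this section and the next one we assume that $r\le k\log k-6k\log\log k$, and we write
$$
n=k+r,\qquad L=\log k,\qquad F_0(z)=\prod_j\frac{z+\gamma_j^2}{|\alpha_j|^2}.
$$
The symbol $o(1)$ refers to the limit $\min(r,k)\to\infty$ and is uniform in all other variables.

\subsection{The branch points}

\begin{Lem}\label{ends}
For large $k$ there is a point $a=T^2e^{i\theta}$, with $T>0$ and $0<\theta<\pi$, such that
\begin{equation}\label{eqa}
\sum_j\frac{|a|}{|a+\gamma_j^2|}=n,\qquad \sum_j\Big(\frac{|a|+\gamma_j^2}{|a+\gamma_j^2|}-1\Big)=2r .
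\end{equation}
Moreover, $T\asymp\gamma_k\asymp k/L$ and $c:=\cos(\theta/2)\ge L^5/k$.
\end{Lem}

\begin{proof}
Regard $T>0$ and $c\in(0,1]$ as variables, and put $u_j=(T^2-\gamma_j^2)/(2T\gamma_j)$. Then $|a+\gamma_j^2|=2T\gamma_j(u_j^2+c^2)^{1/2}$. Given the first equation in (\ref{eqa}), the second is equivalent to
\begin{equation}\label{eqk}
\frac12\sum_j\Big(1+\frac{u_j}{(u_j^2+c^2)^{1/2}}\Big)=k .
\end{equation}
The left side increases strictly from $0$ to $\infty$ with $T$. So (\ref{eqk}) defines a continuous function $T=T(c)$.

The $j$-th term, including the factor $1/2$, differs from the indicator of $\gamma_j\le T$ by at most $\min\{1/2,c^2T^2/(T-\gamma_j)^2\}$. By (\ref{s1}),
$$
k\ge N(T)/2,\qquad k=N(T)+O\big((1+cT)\log(2+T)\big).
$$
Hence $N(T)\asymp k$ and $T\asymp\gamma_k\asymp k/L$.

Consider the first sum in (\ref{eqa}) along $T=T(c)$. At $c=1$ it coincides with the left side of (\ref{eqk}), so it equals $k<n$. At $c=L^5/k$ we have $N(T)=k+O(L^5)$ and $\re\sqrt a=cT\asymp L^4$. By (\ref{s3}) the sum is then $kL-5k\log L+O(k)>n$. So it equals $n$ for some intermediate $c$.
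\end{proof}

\subsection{Definition of the phase function}

Let $\mathcal C$ be the arc $\{T^2e^{i\vartheta}:|\vartheta|\le\theta\}$. Let
$$
\rho(z)=\sqrt{(z-a)(z-\bar a)}=-z+\re a+O(1/z)
$$
be the branch analytic in $\CC\setminus\mathcal C$ with this behavior at infinity. Then $\rho(x)=|x-a|$ for real $x<T^2$.

\begin{Lem}\label{phase}
There are an analytic function $G$ without zeros in $\CC\setminus\mathcal C$ and an analytic function $\phi$ in $\HH\setminus\mathcal C$ with the following properties.
\begin{enumerate}
\item $G>0$ on $(-\infty,T^2)$, the quotient $G(z)/z^r$ has a finite nonzero limit at infinity, and
\begin{equation}\label{defG}
2\frac{G'(z)}{G(z)}=\sum_j\frac{\rho(z)-\rho(-\gamma_j^2)}{(z+\gamma_j^2)\,|a+\gamma_j^2|}-n\,\frac{\rho(z)-\rho(0)}{z\,|a|}.
\end{equation}
\item With the logarithms taken real on $(0,T^2)$,
\begin{equation}\label{defphi}
\phi=\log G+\tfrac12\log F_0-\tfrac n2\log z+\tfrac12\pi ir .
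\end{equation}
\item $\phi/\rho^3$ extends analytically to $\HH\cup(0,\infty)$. On $\RR\setminus\{0,-\gamma_1^2,-\gamma_2^2,\dots\}$ its imaginary part is $\psi(x)/|x-a|^3$, where
$$
\psi(x)=\begin{cases}\pi r/2,&x>0,\\ \pi\big(N(\sqrt{-x})-k\big)/2,&x<0.\end{cases}
$$
\end{enumerate}
\end{Lem}

\begin{proof}
The quotients $(\rho(z)-\rho(x))/(z-x)$, $x\le0$, are uniformly bounded when $z$ stays away from $\mathcal C$. So the right side of (\ref{defG}) is analytic off $\mathcal C$, including at infinity. There we have
$$
\frac{\rho(z)-\rho(x)}{z-x}=-1+\frac{\re a-x-|x-a|}z+O(z^{-2}).
$$
By (\ref{eqa}), the right side of (\ref{defG}) is therefore $2r/z+O(z^{-2})$. Since $r$ is an integer, (\ref{defG}) defines a single-valued function $G$ satisfying (1). It is unique up to a positive factor.

From (\ref{defG}),
\begin{equation}\label{dphi}
\frac{G'}G+\frac{F_0'}{2F_0}-\frac n{2z}=\frac{\rho(z)}2\Big(\sum_j\frac1{(z+\gamma_j^2)\,|a+\gamma_j^2|}-\frac n{z\,|a|}\Big).
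\end{equation}
Let $\phi$ be the primitive of (\ref{dphi}) in $\HH\setminus\mathcal C$ that vanishes at $a$. Like $\rho$, it changes sign across $\mathcal C$, and it is $O(|z-a|^{3/2})$ near $a$. Hence $\phi/\rho^3$ extends as claimed.

The integral of (\ref{dphi}) around $\mathcal C$ equals that of $G'/G$, which is $2\pi ir$. Collapsing the contour onto $\mathcal C$, we see that it is also twice the integral from $a$ to $\bar a$ along the inner side. By symmetry this is $4i\im\phi(x)$ for any $x\in(0,T^2)$. So $\im\phi=\pi r/2$ on that interval, and (\ref{defphi}) holds after a choice of the positive factor in $G$. Across the point $T^2$ both $\phi$ and $\rho$ change sign, so (3) holds for all $x>0$. For $x<0$ it follows from (\ref{defphi}), because $\im\log F_0(x+i0)=\pi N(\sqrt{-x})$.
\end{proof}

Put $x_*=-\gamma_k^2$. The function $\psi$ changes sign only at $x_*$ and at $0$, and
$$
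x(x-x_*)\psi(x)\ge0,\qquad x\in\RR\setminus\{0\}.
$$
This gives global control of $\phi$.

\begin{Lem}\label{pick}
The function $\Pi(z)=z(z-x_*)\phi(z)/\rho(z)^3$ has positive imaginary part in $\HH$. Moreover, for $z\in\HH\setminus\mathcal C$,
\begin{equation}\label{low}
|\phi(z)|\ge\frac{|\rho(z)|^3\im z}{\pi|z|\,|z-x_*|}\int_\RR\frac{|x|\,|x-x_*|\,|\psi(x)|}{|x-a|^3\,|x-z|^2}\,dx .
\end{equation}
\end{Lem}

\begin{proof}
Here $r$ and $k$ are fixed. By Lemma \ref{phase}, $\im\Pi$ has nonnegative boundary values except at $0$ and at the points $-\gamma_j^2$. Near these points it is bounded, because $\im\phi$ is bounded, $\re\phi$ has a logarithmic singularity, and $z(z-x_*)/\rho^3$ is real on the real axis.

There are arbitrarily large $X$ at distance at least $1$ from all the $\gamma_j^2$. On the semicircle $|z|=X$ we have $\phi=O(X^{2/3})$ by (\ref{defphi}), so $\Pi=O(X^{-1/3})$. The maximum principle now gives $\im\Pi>0$.

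A positive harmonic function is at least the Poisson integral of its boundary values. Since $|\Pi|\ge\im\Pi$, we get (\ref{low}).
\end{proof}

In particular $\phi$ has no zeros in $\HH\setminus\mathcal C$, and we can fix its argument as
\begin{equation}\label{arg}
\chi=2\pi+\arg\Pi-\arg z-\arg(z-x_*)+3\arg\rho .
\end{equation}
The first three arguments lie in $(0,\pi)$. The last one is the continuous branch that equals $0$ on $(-\infty,T^2)$ and $-\pi$ on $(T^2,\infty)$.

\subsection{Estimates along a contour}

Put $\varepsilon=L^3/k$, so that $\varepsilon T\asymp L^2$ and $\varepsilon/c\le L^{-2}$. Consider the following thin neighborhood of $(-\infty,0]$:
$$
U=\{s^2:0\le\re s<\varepsilon(T+|\im s|)\}.
$$
Its upper boundary $\Gamma$ is the parabolic arc $z=(\varepsilon(T+t)+it)^2$, $t\ge0$, which starts at $x_0=(\varepsilon T)^2$. Let $\Omega=\HH\setminus\overline U$.

Let $z_*=x_*+ih_*$ be the point of $\Gamma$ above $x_*$; here $h_*\asymp\varepsilon T^2$. It divides $\Gamma$ into a bounded arc $\Gamma_1$ and an unbounded arc $\Gamma_0$. We also write $\Gamma_2=[x_0,T^2)$, $\Gamma_{-1}=(T^2,\infty)$ and $J=[\bar z_*,z_*]$.

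We need three estimates. First, for $z=s^2\in\overline U$ we have $|\im z|\ll\varepsilon(T+|\im s|)^2$. On the other hand, $|z-a|$ and $|z-\bar a|$ are $\gg c(T+|\im s|)^2$, as one sees by factoring $z-a=(s-\sqrt a)(s+\sqrt a)$ for $\im s\ge0$. Therefore
\begin{equation}\label{rhoU}
\im z=o(|z-a|),\qquad \rho(z)=(1+o(1))|z-a|,\qquad z\in\overline U .
\end{equation}

Second, (\ref{rhoU}) shows that $(\rho(z)-\rho(x))/(z-x)=(z+x-2\re a)/(\rho(z)+\rho(x))$ is $O(1)$ for $z\in\overline U$ and $x\le0$. So (\ref{defG}) and (\ref{eqa}) give
\begin{equation}\label{GU}
G'(z)/G(z)=O(n/T^2),\qquad z\in\overline U .
\end{equation}

Third, each pair of non-real conjugates $\alpha_j,\bar\alpha_j$ contributes to $F(s^2)/F_0(s^2)$ the factor
$$
\Big(1-\frac{\eta_j^2}{(s-i\gamma_j)^2}\Big)\Big(1-\frac{\eta_j^2}{(s+i\gamma_j)^2}\Big).
$$
In $\overline\Omega$ we have $\re s\gg\varepsilon(T+|s|)$, and (\ref{s1}) gives
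\begin{equation}\label{FF}
F(z)/F_0(z)=1+O(1/L),\qquad z\in\overline\Omega .
\end{equation}

\begin{Lem}\label{cont}
When $\min(r,k)$ is large, the following hold.
\begin{enumerate}
\item $1/\phi=o(1)$ on $\Gamma_{-1}\cup\Gamma_0\cup\Gamma_1\cup\Gamma_2$.
\item $m\pi-\pi/3\le\chi\le(m+1)\pi+\pi/3$ on $\Gamma_m$, for $m=-1,0,1,2$.
\item $G^2Fz^{-n}=o(1)$ on $J$.
\end{enumerate}
\end{Lem}

\begin{proof}
On $\Gamma_2$ and $\Gamma_{-1}$ we have $|\im\phi|=\pi r/2$, and (2) is immediate from (\ref{arg}). We treat $\Gamma$ and $J$ in four steps.

\medskip\noindent
\textit{Step 1. Proof of (1) on $\Gamma$.} Let $z\in\Gamma$ and $h=\im z>0$. Choose an interval $I\subset[\re z-5h,\re z+5h]$ of length $h$ whose distance to $0$ and to $x_*$ is at least $h$. For $x\in I$ we have $|x|\gg|z|$ and $|x-x_*|\gg|z-x_*|$. By (\ref{rhoU}), also $|x-a|\ll|\rho(z)|$. So (\ref{low}) gives $|\phi(z)|\gg\inf_I|\psi|$.

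If $x>0$, then $\psi(x)=\pi r/2$. If $x=-t^2$ with $0<t\le\gamma_k/2$, then $|\psi(x)|\gg k$. If $x=-t^2\in I$ with $t>\gamma_k/2$, then $h\asymp\varepsilon t^2$. Hence $|t-\gamma_k|\gg\varepsilon T\asymp L^2$, and (\ref{rvm}) gives $|\psi(x)|\gg L^3$.

\medskip\noindent
\textit{Step 2. Near $z_*$.} Apply (\ref{low}) at $z_*$, keeping only the interval $[x_*-2cT^2,x_*-cT^2]$. On it $|x|\asymp|z_*|$, $|x-a|\ll|\rho(z_*)|$ and $|\psi(x)|\gg ck$. As $\im z_*=|z_*-x_*|$, we obtain
\begin{equation}\label{star}
|\phi(z_*)|\gg ck\ge L^5 .
\end{equation}
Let $\Gamma_*$ be the part of $\Gamma$ where $|\re z-x_*|\le10h_*$. By (\ref{defphi}), (\ref{GU}) and (\ref{s3}), we have $\phi'=O(kL/T^2)$ there. So $\phi=\phi(z_*)+O(L^4)$, and $\chi=\chi(z_*)+o(1)$ on $\Gamma_*$.

\medskip\noindent
\textit{Step 3. Proof of (2) on $\Gamma$.} By (\ref{rhoU}), $\arg\rho=o(1)$ on $\Gamma$. The slope of $\Gamma_0$ is $O(\varepsilon)$. So on $\Gamma_0\setminus\Gamma_*$ we have $\arg z=\pi+o(1)$ and $\arg(z-x_*)\ge\pi-1/10+o(1)$. Then (\ref{arg}) gives
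$$
o(1)\le\chi\le\pi+1/10+o(1).
$$
On $\Gamma_1\setminus\Gamma_*$ we have $\arg(z-x_*)\le1/10$. At the points of this set where $\arg z\ge3\pi/4$, it follows that
\begin{equation}\label{inn}
\pi-1/10+o(1)\le\chi\le9\pi/4+o(1).
\end{equation}
Using these bounds at the two ends of $\Gamma_*$, together with Step 2, we get
\begin{equation}\label{mid}
|\chi-\pi|\le1/10+o(1)\quad\mbox{on }\Gamma_* .
\end{equation}

There remains the initial arc of $\Gamma$, where $\arg z\le3\pi/4$. On it $|z|\asymp L^4$, and its length is $O(L^4)$. Apply (\ref{low}) at its end point with $\arg z=3\pi/4$, keeping only the set $|z|\le|x|\le|x_*|/4$. This gives
$$
|\phi(z)|\gg\int_{|z|\le|x|\le|x_*|/4}\frac{|\psi(x)|}{|x|}\,dx\gg nL .
$$
Along the arc, $\phi'=O(n/|z|)$, so $\phi$ varies by $O(n)$. Thus $\chi$ varies by $o(1)$, and (\ref{inn}) holds on this arc too.

\medskip\noindent
\textit{Step 4. Proof of (3).} By (\ref{star}) and (\ref{mid}), $-\re\phi(z_*)\gg L^5$. For $z\in J$, (\ref{s3}) gives
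$$
\Big|\frac{F(z)}{F(z_*)}\Big|\le\exp\Big(\sum_j\frac{2h_*}{|z_*+\alpha_j^2|}\Big)=e^{O(L^4)}.
$$
By (\ref{GU}), $\log|G^2z^{-n}|$ varies by $O(L^4)$ on $J$. Hence (\ref{defphi}) and (\ref{FF}) yield $|G^2Fz^{-n}|\le\exp(2\re\phi(z_*)+O(L^4))=o(1)$.
\end{proof}

\section{Positivity below the threshold}\label{pos}

We use the following form of David's theorem \cite{Da}.

\begin{TheoA}\label{dav}
Let $\Sigma$ be a connected finite union of oriented smooth arcs, possibly unbounded. Assume that its length inside any disc of radius $t$ is at most $Mt$. If $g\in L^2(\Sigma)$, then the boundary values of $\frac1{2\pi i}\int_\Sigma\frac{g(w)}{w-z}dw$ from either side of $\Sigma$ have $L^2$ norm at most $C(M)\|g\|_2$.
\end{TheoA}

We also need the Airy function. Put $\omega=e^{2\pi i/3}$ and $\mathcal A_m(f)=2\sqrt\pi\,\omega^{-m}\Ai(\omega^{-m}f)$. Then $\mathcal A_{m+3}=\mathcal A_m$ and $\mathcal A_0+\mathcal A_1+\mathcal A_2=0$, and the Wronskian of $\mathcal A_0$ and $\mathcal A_1$ is a nonzero constant. Suppose that $f=(3\phi/2)^{2/3}$, with all powers determined by $\arg\phi=\chi$. The standard expansions of $\Ai$ and $\Ai'$ \cite[\S9.2 and \S9.7]{NIST} give
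\begin{equation}\label{airy}
\begin{aligned}
\mathcal A_m(f)&=(-i)^mf^{-1/4}e^{-(-1)^m\phi}\,(1+O(1/|\phi|)),\\
\mathcal A_m'(f)&=-(-1)^m(-i)^mf^{1/4}e^{-(-1)^m\phi}\,(1+O(1/|\phi|)),
\end{aligned}
\end{equation}
uniformly for $|\phi|\ge1$ and $|\chi-m\pi|\le4\pi/3$.

\begin{Lem}\label{nonv}
There is $r_0$, depending only on $H$ and $(\gamma_j)_j$, such that $D_{r,k}\ne0$ whenever $\min(r,k)\ge r_0$ and $r\le k\log k-6k\log\log k$.
\end{Lem}

\begin{proof}
Suppose that $D_{r,k}=0$. Then there is a real polynomial $Q\not\equiv0$ such that
\begin{equation}\label{deg}
QF=P+R,\qquad\deg Q\le r-1,\quad\deg P\le k-1,
\end{equation}
where $P$ is a real polynomial and $R/z^n$ is entire. From these data we build a piecewise analytic function $u$ that vanishes at infinity and has small jumps. We then show that $u$ must vanish.

\medskip\noindent
\textit{Step 1. Definition of $u$.} By (\ref{arg}), the function $f=(3\phi/2)^{2/3}$ is the product of $\rho^2$ and an analytic function without zeros in $\HH$. Put $S=i^rF_0^{1/2}z^{n/2}$ in $\HH$, with the roots positive on $(0,\infty)$, and
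$$
y_0=-P/S,\qquad y_1=QF/S,\qquad y_2=-R/S,\qquad y_{m+3}=y_m .
$$
Since $y_0+y_1+y_2=0$, there are analytic functions $v_1,v_2$ in $\HH$ such that
$$
y_m=v_1\mathcal A_m(f)+v_2\mathcal A_m'(f)\qquad\mbox{for all }m .
$$
Put $V_1=v_1f^{-1/4}$ and $V_2=v_2f^{1/4}$ in $\HH\setminus\mathcal C$, and $|V|=|V_1|+|V_2|$. Wherever (\ref{airy}) applies,
\begin{equation}\label{rel}
V_1-(-1)^mV_2=i^me^{(-1)^m\phi}\,y_m+O(|V|/|\phi|).
\end{equation}
By (\ref{defphi}), the main terms on the right for $m=0,1,2$ are, respectively,
\begin{equation}\label{main}
-\frac{PG}{z^n},\qquad i(-1)^r\frac QG\,\frac F{F_0},\qquad\frac{RG}{z^n}.
\end{equation}

Let $\beta(z)=((z-a)/(z-\bar a))^{1/4}$ in $\CC\setminus\mathcal C$, with $\beta(\infty)=1$. Then $\overline{\beta(\bar z)}=1/\beta(z)$. By (\ref{rhoU}), $|\beta|=1+o(1)$ in $\overline U$. As $\beta^4/f$ has neither zeros nor poles in $\HH$, both $\beta V_1$ and $V_2/\beta$ extend analytically to $\HH$.

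In $U\setminus J$ put $W_1=(-1)^rQ/G$. Put $W_2=RG/z^n$ in the bounded component and $W_2=-PG/z^n$ in the unbounded one. These functions are analytic, and real on the real axis. Define
$$
u(z)=\begin{cases}
2\beta(z)V_1(z),&z\in\Omega,\\[2pt]
-2\,\overline{V_2(\bar z)/\beta(\bar z)},&\bar z\in\Omega,\\[2pt]
\beta(z)\big(W_2(z)+iW_1(z)\big),&z\in U\setminus J .
\end{cases}
$$
Then $u$ is analytic off $\Sigma=\partial U\cup J\cup[x_0,\infty)$, and it is continuous up to the boundary in each of the four components. We write $u_\pm$ for its boundary values. Note that
\begin{equation}\label{Wu}
|W_1(z)|+|W_2(z)|\ll|u(z)|+|u(\bar z)|,\qquad z\in U\setminus J .
\end{equation}

\medskip\noindent
\textit{Step 2. For fixed $r$ and $k$, $u(z)=O(1/z)$ as $z\to\infty$.} By (\ref{deg}) and Lemma \ref{phase}(1), both $Q/G$ and $PG/z^n$ are $O(1/z)$. This settles the case $z\in U$.

For large $z\in\Omega$ we have $2\phi=\log F_0+O(\log|z|)$ and $\im\log F_0\ge0$. Also $|\log F_0|\gg|z|^{1/2}$: use the real part if $\re z\ge0$ and the imaginary part if $\re z\le0$. Hence $\phi\to\infty$ and $\sin\chi>-1/2$ for large $z\in\Omega$. By continuity, starting from $\Gamma_0$, it follows that $-\pi/3\le\chi\le4\pi/3$ there. So (\ref{rel}) holds for $m=0$ and $m=1$. Together with (\ref{main}) and (\ref{FF}), it gives $|V|=O(1/|z|)$.

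\medskip\noindent
\textit{Step 3. The jumps are small.} By Lemma \ref{cont}, on each $\Gamma_m$ the relation (\ref{rel}) holds for the indices $m$ and $m+1$, with error $o(|V|)$.

On $\Gamma_0$ and $\Gamma_1$, this and (\ref{FF}) give
$$
V_1-V_2=W_2+o(|V|),\qquad V_1+V_2=iW_1+o(|V|+|W_1|).
$$
So $2V_1$ and $-2V_2$ differ from $W_2+iW_1$ and $W_2-iW_1$, respectively, by $o(|W_1|+|W_2|)$. The first difference controls the jump of $u$ on $\Gamma$, and the second controls the jump on the conjugate arc.

On $\Gamma_2$ and $\Gamma_{-1}$ all the numbers $e^{\pm\phi}y_m$ are real. Thus $\im(V_1-V_2)$ and $\re(V_1+V_2)$ are $o(|V|)$. Since $|\beta|=1$ there, we get $|u_+-u_-|=2|V_1+\overline{V_2}|=o(|u_+|+|u_-|)$.

On $J$ the jump of $W_2$ has modulus $|(R+P)Gz^{-n}|=|W_1|\,|G^2Fz^{-n}|$. This is $o(|W_1|)$ by Lemma \ref{cont}(3).

Using (\ref{Wu}) and the symmetry of $\Sigma$, we conclude that
\begin{equation}\label{jump}
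\|u_+-u_-\|_{L^2(\Sigma)}\le o(1)\big(\|u_+\|_{L^2(\Sigma)}+\|u_-\|_{L^2(\Sigma)}\big).
\end{equation}

\medskip\noindent
\textit{Step 4. Conclusion.} By Step 2 the norms in (\ref{jump}) are finite, and $u$ is the Cauchy integral of $u_+-u_-$. The set $\Sigma$ consists of four convex arcs, so Theorem \ref{dav} applies with an absolute constant. Together with (\ref{jump}), it forces $u\equiv0$ when $\min(r,k)$ is large. By (\ref{Wu}) we get $Q\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Lemma \ref{fixed} covers the values $r<r_0$. Let $\min(r,k)\ge r_0$. For $0\le t\le1$, replace each $\alpha_j$ by $\gamma_j+it\eta_j$. The resulting functions are of Riemann type, with the same $H$ and the same $(\gamma_j)_j$. Their minor $D_{r,k}$ is real and continuous in $t$, and it never vanishes, by Lemma \ref{nonv}.

At $t=0$ the dual Jacobi-Trudi identity shows that $D_{r,k}$ is the Schur function of the rectangular partition $(r^k)$, evaluated at the infinitely many positive numbers $\gamma_j^{-2}$. It is therefore positive at $t=0$, and hence at $t=1$.
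\end{proof}

\section{Positivity above the threshold and the location of the zeros}\label{con}

Fix $\lambda\in(\lambda_1,\lambda_2)$ and $1<\mu<\min(\lambda,2)$. In this section constants may depend on $\lambda$ and $\mu$. The letter $T$ now denotes a large parameter, and
$$
L=\log T,\qquad K=N(T)\asymp TL,\qquad W=L^{-1/3},\qquad n_0=\lfloor\lambda KL\rfloor .
$$
By averaging, each of the intervals $[T-2,T-1]$ and $[T+1,T+2]$ contains a point $T'$ such that
\begin{equation}\label{few}
\#\{j:\big||\alpha_j|-T'\big|\le2W\}\ll LW=L^{2/3}.
\end{equation}

\subsection{A factorization of $F$}

\begin{Lem}\label{split}
There is $\delta>0$ such that the following holds for large $T$ and for $T'$ as in (\ref{few}). We can write $F=F_-F_+$, where $F_-$ is a real monic polynomial of degree $K+O(L)$ and $F_+$ is entire. We can also find disjoint closed sets $E_-$ and $E_+$ with piecewise smooth boundaries, containing neighborhoods of $0$ and $\infty$ respectively, such that:
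\begin{enumerate}
\item The zeros of $F_\pm$ are interior to $E_\pm$. The point $-\alpha_j^2$ lies in $E_-$ if $|\alpha_j|\le T'-W$, and in $E_+$ if $|\alpha_j|\ge T'+W$.
\item $\int_{\partial E_\pm}|dw|/|w-z|\ll L^2$ for $z\in E_\mp$.
\item For integers $n$ with $|n-n_0|\le\delta TL/W$, the function $\Theta_n=z^nF_+/F_-$ satisfies
$$
\max_{\partial E_-}|\Theta_n|\le e^{-\delta L}\min_{\partial E_+}|\Theta_n| .
$$
\end{enumerate}
\end{Lem}

\begin{proof}
We use the coordinates $z=-t^2$, $t=\tau e^{i\vartheta}$, $|\vartheta|\le\pi/2$, in which the zeros of $F$ are the points $t=\alpha_j$. Put $\vartheta_0=5H/T$, and let $\mathcal B$ be the box $|\tau-T'|\le3W/2$, $|\vartheta|\le\vartheta_0$.

\medskip\noindent
\textit{Step 1. Separating the zeros.} Leave out the zeros counted in (\ref{few}) and set
$$
\Theta(z)=z^{n_0}\prod_{|\alpha_j|>T'+2W}\Big(1+\frac z{\alpha_j^2}\Big)\prod_{|\alpha_j|<T'-2W}\frac1{z+\alpha_j^2}.
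$$
Then $z\Theta'/\Theta=n_0+\sum\pm t^2/(t^2-\alpha_j^2)$, where the sum runs over the zeros that appear in $\Theta$. Let $t\in\mathcal B$. The $O(L)$ terms with $|\gamma_j-\tau|\le20H$ are each $O(T/W)$. Each of the other terms is, up to sign,
$$
\frac{\tau^2}{\tau^2-\gamma_j^2}\Big(1+O\Big(\frac1{|\gamma_j-\tau|}+\frac1T\Big)\Big).
$$
By (\ref{s1}) and (\ref{s2}), we get $z\Theta'/\Theta=n_0+Z+O(TL/W)$, where $Z$ is real and $|Z|\le(1+o(1))KL$.

Put $h(t)=\log|\Theta(-t^2)/\Theta(-T'^2)|$. Since $\lambda>1$, in $\mathcal B$ we have
$$
\partial h/\partial\tau\asymp L^2,\qquad \partial h/\partial\vartheta=O(TL^{4/3}).
$$
Consequently, $h\gg L^{5/3}$ in the part of $\mathcal B$ where $\tau\ge T'+W$, and $-h\gg L^{5/3}$ in the part where $\tau\le T'-W$. The box contains only $O(L^{2/3})$ zeros. So there are a level $h_0$ and a constant $\delta_0>0$ such that:
\begin{itemize}
\item $|h(\alpha_j)-h_0|\ge\delta_0L$ for every zero $\alpha_j\in\mathcal B$;
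\item $h\ge h_0+\delta_0L$ and $h\le h_0-\delta_0L$, respectively, in the two parts just mentioned.
\end{itemize}

Consider the discs $|z+\alpha_j^2|\le TL^{-2}$ with $\big||\alpha_j|-T'\big|\le5W/4$. Define
\begin{align*}
E_-&=\{\tau\le T/\mu\}\cup\{\tau\le T'-W,\ |\vartheta|\le\vartheta_0\}\cup(\mbox{the discs with }h(\alpha_j)<h_0),\\
E_+&=\{\tau\ge\mu T\}\cup\{\tau\ge T'+W,\ |\vartheta|\le\vartheta_0\}\cup(\mbox{the discs with }h(\alpha_j)>h_0).
\end{align*}
As $h$ varies by $O(1)$ on each disc,
\begin{equation}\label{sep}
\pm(h-h_0)\ge\delta_0L/2\quad\mbox{on }E_\pm\cap\mathcal B .
\end{equation}
The gradient of $h$ in the variable $t$ is $O(L^2)$. So the distance between $E_-$ and $E_+$ in the $z$-plane is $\gg T/L$.

Both sets are symmetric, and every zero of $F$ is interior to one of them. Let $F_-$ be the monic polynomial whose zeros are those in $E_-$. Then (1) holds. The two boundaries lie on $O(L)$ circles and segments inside $|z|\le4T^2$. Each of these contributes $O(L)$ to the integral in (2), which proves (2).

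\medskip\noindent
\textit{Step 2. Proof of (3).} On $\partial E_\pm\cap\mathcal B$, each zero counted in (\ref{few}) satisfies $TL^{-2}\le|z+\alpha_j^2|\ll T$. Hence, on these sets,
$$
\log|\Theta_n|=C_n+h+O(L^{2/3}\log L)+O(|n-n_0|W/T),
$$
with $C_n$ independent of $z$. By (\ref{sep}), the inequality in (3) holds for these parts of the boundaries if $\delta$ is small enough.

The rest of the boundaries lies in the region $T/\mu\le\tau\le\mu T$, $|\vartheta|\ge\vartheta_0$. There (\ref{s3}) gives
\begin{equation}\label{dth}
\Big|\frac{z\Theta_n'}{\Theta_n}-n\Big|\le N(\tau)\Big(\log\frac1{|\sin\vartheta|}+O(1)\Big).
\end{equation}
On the radial segments $\vartheta=\pm\vartheta_0$ the right side is at most $(\mu+o(1))KL$. Since $\mu<\lambda$, the function $\log|\Theta_n|$ increases with $\tau$ on each of these segments, by a total amount $\gg KL$. On the arcs $\tau=\mu^{\pm1}T$ it varies by only $O(K)$, as we see by integrating (\ref{dth}) in $\vartheta$. So the maximum and the minimum in (3) are both attained in $\mathcal B$.
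\end{proof}

\subsection{Pad\'e approximants at a zero of $F$}

\begin{Lem}\label{wh}
Let $F_\pm$, $E_\pm$ and $n$ be as in Lemma \ref{split}, and put $l=\deg F_-$. Suppose that $QF=P+R$, where $P$ and $Q$ are polynomials with $\deg P\le l$ and $\deg Q\le n-l$, and $R/z^n$ is entire. Let $p$ be the coefficient of $z^l$ in $P$, and $q$ the coefficient of $z^{n-l}$ in $Q$. Then, uniformly as $T\to\infty$:
\begin{enumerate}
\item If $q=0$, then $P=pF_-(1+o(1))$ on $E_+$.
\item If $p=0$, then $R=qz^nF_+(1+o(1))$ on $E_-$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $X=P/F_-$ and $Y=R/(z^nF_+)$. Then
$$
X+\Theta_nY=QF_+,\qquad Y+X/\Theta_n=QF_-/z^n .
$$
The function $X$ is analytic outside the interior of $E_-$, and $X(\infty)=p$. The function $Y$ is analytic outside the interior of $E_+$. The first right side is entire. The second is analytic on $E_+$ and equals $q$ at infinity. With suitable orientations, Cauchy's formula therefore gives
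$$
X(z)-p=\frac1{2\pi i}\int_{\partial E_-}\frac{\Theta_n(w)Y(w)}{w-z}\,dw,\qquad
Y(z)-q=\frac1{2\pi i}\int_{\partial E_+}\frac{X(w)\,dw}{\Theta_n(w)(w-z)},
$$
for $z\in E_+$ and $z\in E_-$, respectively. By Lemma \ref{split}(2),
$$
\sup_{E_+}|X-p|\ll L^2\max_{\partial E_-}|\Theta_n|\,\sup_{E_-}|Y|,\qquad
\sup_{E_-}|Y-q|\ll\frac{L^2\sup_{E_+}|X|}{\min_{\partial E_+}|\Theta_n|}.
$$
Substitute one inequality into the other. Both claims follow from Lemma \ref{split}(3), since $L^4e^{-\delta L}=o(1)$.
\end{proof}

We recall some standard facts \cite[Chapters 1 and 3]{BG}. Suppose that $D_{r,k}\ne0$. The pairs of polynomials with $\deg P\le k$, $\deg Q\le r$ and $QF-P=O(z^{k+r+1})$ are then the multiples of one pair $(P_{k,r},Q_{k,r})$, normalized by $P_{k,r}(0)=Q_{k,r}(0)=1$. By Cramer's rule,
\begin{equation}\label{lead}
P_{k,r}(z)=\frac{D_{r+1,k}}{D_{r,k}}z^k+\cdots,\qquad Q_{k,r}(z)=\frac{D_{r,k+1}}{D_{r,k}}(-z)^r+\cdots .
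\end{equation}

\begin{proof}[Proof of Theorem \ref{above}]
Let $\alpha=\gamma+i\eta$ be one of the $\alpha_j$, with $\eta\ne0$ and $T=|\alpha|$ large. Put $z_0=-\alpha^2$. Apply Lemma \ref{split} twice.
\begin{itemize}
\item With $T'\in[T-2,T-1]$, set $k_1=\deg F_-$. In this case $z_0\in E_+$.
\item With $T'\in[T+1,T+2]$, set $k_2=\deg F_--1$. In this case $z_0\in E_-$.
\end{itemize}
Then $k_1\le k_2$, and both are $K+O(L)$.

Let $r$ run over the integers with $0\le r-(n_0-K)\le\Delta$, where $\Delta=\lfloor\delta TL/(2W)\rfloor$. The values $n=k_i+r+1$ are then allowed in Lemma \ref{split}. For $k=K+O(L)$ we have $r=(\lambda+o(1))k\log k$, so every minor used below is positive by hypothesis. Define
$$
w_k(r)=\alpha^{-2r}P_{k,r}(z_0),\qquad k_1\le k\le k_2 .
$$

By Lemma \ref{wh}(1) and (\ref{lead}),
\begin{equation}\label{w1}
w_{k_1}(r)=C_1\,\frac{D_{r+1,k_1}}{D_{r,k_1}}\,\alpha^{-2r}(1+o(1)).
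\end{equation}
Since $F(z_0)=0$, we have $P(z_0)=-R(z_0)$ in Lemma \ref{wh}. Part (2) of that lemma and (\ref{lead}) give
\begin{equation}\label{w2}
w_{k_2}(r)=C_2\,\frac{D_{r,k_2+1}}{D_{r,k_2}}\,(1+o(1)).
\end{equation}
Here $C_1$ and $C_2$ are nonzero and independent of $r$.

The polynomials $(P_{k+1,r}-P_{k,r})/z$ and $(Q_{k+1,r}-Q_{k,r})/z$ form a multiple of the pair $(P_{k,r-1},Q_{k,r-1})$. By (\ref{lead}) the multiplier $e_{k,r}$ is positive. Therefore
$$
w_{k+1}(r)=w_k(r)-e_{k,r}\,w_k(r-1),\qquad e_{k,r}>0 .
$$
The real sequences $g_k(r)=\re(w_k(r)/C_2)$ satisfy the same relation. We count their sign changes in $r$, this time discarding zero terms. At the first nonzero term after each sign change of $g_k$, the number $g_{k+1}(r)$ has the sign of $g_k(r)$. So, in passing from $k$ to $k+1$ and dropping the first value of $r$, we lose at most one sign change.

By (\ref{w1}), $g_{k_1}$ has at least $2\Delta|\arg\alpha|/\pi-O(1)$ sign changes. By (\ref{w2}), $g_{k_2}$ has none. Hence
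$$
\Delta|\arg\alpha|\ll k_2-k_1+1\ll L,
$$
and $|\eta|\le T|\arg\alpha|\ll W=(\log T)^{-1/3}$.
\end{proof}

\section{The zeta function and the rule of signs for Brenke polynomials}\label{cor}

\begin{proof}[Proof of Corollary \ref{zeta}]
For large $X$, Theorem \ref{below} covers all the pairs with $r\le X$ and $k\ge2X/\log X$. This proves (1).

Under the hypothesis of (2), Theorem \ref{above} shows that the real parts of the nontrivial zeros tend to $1/2$. By Backlund's criterion \cite[Theorem 13.5]{Ti}, the Lindel\"of Hypothesis holds if, for each $\sigma>1/2$, the number of zeros with $\re s>\sigma$ and $T<\im s\le T+1$ is $o(\log T)$. In our case this number is eventually zero.
\end{proof}

For the last corollary we need two classical facts, due to Fekete and to Gantmacher and Krein; see \cite[\S2 and \S5]{An} or \cite[Chapters 2 and 5]{Kar}.

\begin{TheoA}\label{fek}
Let $M$ be a real matrix with $r$ columns and more than $r$ rows.
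\begin{enumerate}
\item Assume that for each $l\le r$ the minors formed by the first $l$ columns and any $l$ consecutive rows are positive. Then all the minors of order $r$ are positive.
\item The minors of order $r$ are all nonzero and of one sign if and only if, for every real vector $v\ne0$, the vector $Mv$ has at most $r-1$ sign changes, however signs are given to its zero entries.
\end{enumerate}
\end{TheoA}

\begin{proof}[Proof of Corollary \ref{signs}]
Apply Theorem \ref{fek} to the finite truncations of the matrix $(b_{n-j})$, $n\ge k$, $0\le j\le m$. By (\ref{bre}) we obtain two implications.
\begin{itemize}
\item If $D_{r,n}>0$ for all $r\le m+1$ and $n\ge k$, then $\kappa(m)\le k$.
\item The minors $D_{m+1,n}$ with $n\ge\kappa(m)$ are nonzero and of one sign. By Lemma \ref{fixed}, they are positive.
\end{itemize}
Together with Theorem \ref{aesw}, these give the equivalence with RH. The first implication and Theorem \ref{below} give $\kappa(m)\le(1+o(1))m/\log m$.

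Finally, suppose that $\kappa(m)\le\nu m/\log m$ for some $\nu\in(0,1)$ and all large $m$. The second implication gives the hypothesis of Theorem \ref{above} for any $1<\lambda_1<\lambda_2<1/\nu$. The Lindel\"of Hypothesis follows as in the previous proof.
\end{proof}

\end{document}
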